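\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf R}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Fr}{Fr}

\title{A Short Proof of Myers's Theorem on Attaching Boundary Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myers proved that a connected open 3-manifold $U$ with finitely many ends is the interior of a 3-manifold $M$ which has any prescribed positive number of boundary planes at each end, is not almost compact, and is eventually end-irreducible, eventually $\mathbf P^2$-irreducible, anannular at infinity and totally acylindrical. When $U$ is irreducible, $M$ is also strongly aplanar. One can arrange that every self-homeomorphism of $M$ preserves orientation and each boundary plane, and that all this survives the deletion of boundary planes, provided one remains at each end. There are uncountably many such $M$.

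We give a short proof of the whole theorem. It uses no infinite isotopies of surfaces, no monotone position for partial planes, and no explicit tangles.
\end{abstract}

\maketitle

\section*{Introduction}

A 3-manifold $M$ whose boundary components are planes is said to arise from its interior by \textbf{attaching boundary planes}. The interior is far from determining $M$. Fox and Artin \cite{FA}, and later Tucker \cite{T}, attached a plane to $\R^3$ so that the result is not \textbf{almost compact}, that is, cannot be obtained from a compact 3-manifold by deleting a closed subset of the boundary. Scott and Tucker \cite{ST} found further examples. Myers \cite{M97} then showed that, by attaching planes suitably, one can destroy the essential planes and cylinders of any irreducible open 3-manifold with finitely many ends.

His theorem involves the following properties. A surface $P$ in $M$ is \textbf{proper} if it is a closed subset and $P\cap\bd M=\bd P$. One calls $M$ \textbf{totally acylindrical} if every proper $S^1\times\R$ in it is compressible. A proper plane is \textbf{trivial} if it cuts off a copy of $\R^2\times[0,\infty)$, and \textbf{$\bd$-parallel} if it cuts off a collar on a boundary plane. If every proper plane is of one of these two kinds, $M$ is \textbf{aplanar}. A \textbf{partial plane} is a simply connected non-compact surface with non-empty boundary. An aplanar $M$ is \textbf{strongly aplanar} if every proper surface whose components are partial planes lies in some collar on $\bd M$.

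Three more properties concern complements of compact sets. We call $M$ \textbf{eventually $\mathbf P^2$-irreducible} if some compact set has $\mathbf P^2$-irreducible complement, and \textbf{anannular at infinity} if every compact set lies in one with anannular complement. It is \textbf{eventually end-irreducible} if, for some compact $J$, each compact $K\supseteq J$ lies in a compact $L$ such that loops in $M-L$ which contract in $M-J$ also contract in $M-K$.

Let $U$ be a connected open 3-manifold with finitely many ends, orientable or not. Myers attaches a prescribed positive number of planes at each end so that $M$ is not almost compact and has all the properties just defined, aplanarity and strong aplanarity being asserted when $U$ is irreducible. The properties persist when planes are deleted, as long as each end keeps one. No homeomorphism reverses orientation or moves one plane to another, different deletions give different manifolds, and there are uncountably many choices of $M$, which remain distinct after deletions. These are Theorems 6.1, 6.5 and 6.8 of \cite{M97}. All three are contained in Theorem \ref{main} below.

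We keep Myers's plan. Rays are drilled out of $U$ so that $M$ has an exhaustion with anannular layers, collars and half-spaces are assembled from compact pieces, and knot exteriors serve as labels for the planes. The long parts of his proof are replaced by three short arguments.

First, we leave the given surface where it is and move the exhaustion, one compact term at a time. A single minimization (Lemma \ref{adapt}) then does the work of the infinite isotopies in Sections 2 and 3 of \cite{M97}. Second, an outermost arc argument (Lemma \ref{arcs}) shows that all arcs in which partial planes meet the frontiers of this exhaustion are already $\bd$-parallel. There is thus no need to make a partial plane monotone, or to join several of them by bands, as in Sections 4 and 5 of \cite{M97}. Third, to allow for deletions one needs a system of arcs every non-empty subsystem of which has excellent exterior. The appendix of \cite{M97} builds such systems by braiding together copies of the true lover's tangle. We put one arc in each slab of a product $\Sigma\times[0,\nu]$ (Proposition \ref{slabs}). When an arc is deleted, its slab becomes a collar and is absorbed by a neighbor. The labels go into the same slabs.

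Myers attributes the deduction of aplanarity and total acylindricality from anannular layers to Winters \cite{W}; see also \cite[Lemma 4.2]{ST}. Improving an exhaustion term by term is a familiar device, used for instance by Brin and Thickstun \cite{BT}. The closest later work is that of Kent and Souto \cite[Section 2]{KS}, who construct graphs with excellent subgraphs in oriented 3-manifolds by an induction over the subgraphs, using hyperbolic Brunnian tangles. The slab construction needs neither ingredient. Excellent tangles in products have been stacked before for other purposes, for example in \cite{HW}.

Apart from textbook 3-manifold topology we use two results on compact manifolds from Myers's earlier paper \cite{M93}. The original proof quotes the same two. No result of \cite{M97} is assumed.

Section 1 states these two results and defines nice exhaustions. Section 2 adapts a nice exhaustion to a surface. Section 3 treats cylinders and planes, and Section 4 treats partial planes. Section 5 constructs the manifolds and proves the theorem.

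\section{Preliminaries}

All manifolds and maps are PL, and our terminology is that of \cite{H,J}. We write $\inte$ and $\bd$ for manifold interior and boundary, and $\Int$ and $\Fr$ for topological interior and frontier. A 3-manifold is \textbf{$\mathbf P^2$-irreducible} if it is irreducible and has no two-sided projective plane, \textbf{$\bd$-irreducible} if its boundary is incompressible, and \textbf{anannular} if its proper incompressible annuli are all $\bd$-parallel. The product region between a $\bd$-parallel surface and the boundary is a \textbf{parallelism}. Statements about $\pi_1$-injectivity refer to each component.

By the loop theorem, two-sided incompressible surfaces and incompressible boundary components are $\pi_1$-injective. A proper annulus or cylinder with null-homotopic core is two-sided, so a proper annulus or cylinder is incompressible exactly when its core is not null-homotopic. We also use the following fact about surfaces.
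\begin{enumerate}
\item[$(*)$] If disjoint two-sided circles cut a closed surface into pieces none of which is a disk, then none of the circles bounds a disk, and each piece is $\pi_1$-injective.
\end{enumerate}

A compact connected 3-manifold other than a ball is \textbf{excellent} if it is $\mathbf P^2$-irreducible and $\bd$-irreducible, has a two-sided proper incompressible surface, and all its connected proper incompressible surfaces of Euler characteristic zero are $\bd$-parallel. A proper 1-manifold is \textbf{excellent} if its exterior, the closed complement of a regular neighborhood, is excellent. Here are the two quoted results.

\begin{theorem}[{\cite[Theorem 1.1]{M93}}]\label{exist}
In a compact connected 3-manifold with no sphere or projective plane in its boundary, every non-empty proper 1-manifold is homotopic rel boundary to an excellent one.
\end{theorem}

\begin{lemma}[{\cite[Lemma 2.1]{M93}}]\label{glue}
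Split a compact connected 3-manifold $X$ along a two-sided proper surface $F$ whose components have negative Euler characteristic, obtaining $X'$. Suppose that the components of $X'$ are excellent, and that the two copies of $F$ and the closure of their complement in $\bd X'$ are incompressible in $X'$. Then $X$ is excellent.
\end{lemma}

By $(*)$, the incompressibility hypothesis is automatic if no piece of $\bd X$ cut along $\bd F$ is a disk. This is how we shall check it.

Now let $M$ be a connected non-compact 3-manifold whose boundary consists of finitely many planes. An \textbf{exhaustion} is a sequence $C_0,C_1,\dots$ of compact connected 3-submanifolds with union $M$ such that $C_n\subseteq\Int C_{n+1}$, each $\Fr C_n$ is a proper surface, and no $M-\Int C_n$ has a compact component. Put
\[
F_n=\Fr C_n,\qquad V_n=M-\Int C_n,\qquad X_{m,n}=C_n\cap V_m\quad(m<n).
\]
The components of the $X_{m,n}$ are the \textbf{layers}. Slightly varying Myers's definition, we call the exhaustion \textbf{nice} if
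\begin{enumerate}
\item[(N1)] each $C_n$ meets each boundary plane in a disk;
\item[(N2)] each component of $V_n$ contains just one component of $F_n$, which is non-planar and has non-empty boundary;
\item[(N3)] each layer is $\mathbf P^2$-irreducible, $\bd$-irreducible and anannular.
\end{enumerate}
Subsequences and homeomorphic images of nice exhaustions are nice.

For a nice exhaustion, $\bd X_{m,n}$ is made up of the components of $F_m\cup F_n$ and one annulus from each boundary plane. Call these its \textbf{faces}. By $(*)$ and (N3) the faces are $\pi_1$-injective in $X_{m,n}$. Hence $F_n$ is $\pi_1$-injective in $V_n$, and by van Kampen's theorem $V_n$ and $X_{m,n}$ are $\pi_1$-injective in $V_m$. Note also that if $M$ is irreducible then so is $C_n$, because a ball cannot contain a component of $V_n$.

\begin{lemma}\label{easy}
If $M$ has a nice exhaustion, then it is eventually end-irreducible, eventually $\mathbf P^2$-irreducible and anannular at infinity, and it is not almost compact.
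\end{lemma}

\begin{proof}
For the first property take $J=C_0$ and $L=C_n$, where $K\subseteq\Int C_n$, and use the $\pi_1$-injectivity of $V_n$ in $V_0$. The second holds because each closed surface in $M-C_0$ lies in some $X_{0,n}$.

A proper incompressible annulus in $M-C_m$ lies in $X_{m,n}-(F_m\cup F_n)$ for some $n$, and so is parallel to an annulus $A'\subseteq\bd X_{m,n}$. The components of $F_m\cup F_n$ are non-planar and miss $\bd A'$, so they miss $A'$. The parallelism therefore lies in $M-C_m$, which is thus anannular.

If $M$ were almost compact, a component $V$ of $V_0$ would have the same interior as a compact manifold. Then $\pi_1V$ would be finitely generated, and so carried by $V\cap C_n$ for some $n>0$. Let $V'\subseteq V$ be a component of $V_n$, with frontier $F$. In the splitting of $\pi_1V$ as an amalgamated product over $\pi_1F$, the factor other than $\pi_1V'$ is the whole group. Hence $\pi_1V'=\pi_1F$, a free group. This is impossible, since the boundary of a layer in $V'$ is $\pi_1$-injective and has a component which is a closed surface other than the sphere.
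\end{proof}

\section{Adapting an Exhaustion to a Surface}

\begin{lemma}\label{adapt}
Let $C_0$ be the initial term of a nice exhaustion of $M$. Let $P$ be a proper surface each component of which meets $C_0\cup\bd M$, and let $K$ be a compact subset of $P$ containing $P\cap C_0$. Then there is a nice exhaustion with the same initial term and with $K\subseteq\Int C_1$ such that, for all $n\geq1$, $F_n$ is transverse to $P$ and
\begin{enumerate}
\item every disk in $P$ bounded by a circle of $P\cap F_n$ meets $C_0$, and hence contains a component of $K$;
\item no component of $P\cap V_n$ is an annulus which is incompressible in $V_n$ and has its boundary in $F_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, given $m$, one can arrange these conditions for a single $n>m$ without moving $C_m$. Choose a compact polyhedron $K'\subseteq P$ containing $K\cup(P\cap C_m)$. By adding finitely many paths in $P$, make each of its components meet $C_0\cup\bd M$. Choose $n>m$ with $K'\subseteq\Int C_n$. Among the homeomorphisms $h$ of $M$ which fix $C_m\cup K'$ pointwise and make $h(F_n)$ transverse to $P$, take one for which $P\cap h(F_n)$ has the fewest components. Replace the exhaustion by its image under $h$.

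If (1) fails, there is an innermost disk $D\subseteq P-C_0$, with $D\cap F_n=\bd D$. Each component of $K'$ misses $\bd D$ and has a point outside $D$, so $D$ misses $K'$ and hence $C_m$. Thus $D$ is a proper disk in $X_{m,n}$ or in some $X_{n,k}$. There it cobounds a ball $B$ with a disk $D'\subseteq F_n$. The ball misses $C_m\cup\bd M$ and its boundary misses $K'$, so it misses $K'$. Pushing $D'$ across $B$ and slightly beyond $D$ contradicts minimality.

If (2) fails for an annulus $A$, then for large $k$ it misses $F_k$ and is parallel in $X_{n,k}$ to an annulus $A'\subseteq\bd X_{n,k}$. Each component of $\bd X_{n,k}-\inte F_n$ contains a component of $F_k$, so is non-planar. It misses $\bd A'$, so it misses $A'$. Thus $A'\subseteq\inte F_n$. The parallelism lies in $V_n$, away from $C_m\cup K'$, and pushing $A'$ across it and slightly beyond $A$ again contradicts minimality.

Now repeat this step. At the $k$th repetition take $m$ so large that $C_m$ contains the terms already treated and the $k$th term of the original exhaustion. A term is never moved after it has been treated. So $C_0$ and the treated terms exhaust $M$, and any finitely many of them belong to a common nice exhaustion. They form the required exhaustion.
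\end{proof}

\section{Total Acylindricality and Aplanarity}

In this section and the next, $M$ has a nice exhaustion.

\begin{lemma}\label{span}
A proper incompressible annulus in $X_{n,n+1}$ which runs from $\inte F_n$ to $\inte F_{n+1}$ is parallel to an annulus $L\cup(E\cap X_{n,n+1})\cup L'$, where $E$ is a boundary plane and $L\subseteq F_n$, $L'\subseteq F_{n+1}$ are collars on $E\cap F_n$, $E\cap F_{n+1}$.
\end{lemma}

\begin{proof}
It is parallel to an annulus $A'\subseteq\bd X_{n,n+1}$. By $(*)$, the circles of $\bd F_n\cup\bd F_{n+1}$ cut $A'$ into annuli, which lie alternately in $F_n\cup F_{n+1}$ and in $\bd M$. All but the first and last are whole faces. By (N2) every annular face lies in $\bd M$, so there are exactly three pieces.
\end{proof}

\begin{lemma}\label{stack}
Let $E$ be a boundary plane, and for each $n\geq1$ let $L_n$ be a collar on $E\cap F_n$ in $F_n$. Let $H_0$ be a parallelism in $C_1$ between the disk $(E\cap C_1)\cup L_1$ and a proper disk. For $n\geq1$ let $H_n$ be a parallelism in $X_{n,n+1}$ between the annulus $L_n\cup(E\cap X_{n,n+1})\cup L_{n+1}$ and a proper annulus. Then $\bigcup H_n$ is a collar on $E$.
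\end{lemma}

\begin{proof}
For $n\geq1$ the solid torus $H_n$ is a product of an annulus and an interval, with ends $L_n$ and $L_{n+1}$. So the union is the ball $H_0\cong D^2\times[0,1]$ with $L_1\times[1,\infty)$ attached along $L_1=\bd D^2\times[0,1]$. This is $\R^2\times[0,1]$ with $E=\R^2\times\{0\}$. It is closed in $M$, since the union is locally finite.
\end{proof}

\begin{theorem}\label{cyl}
$M$ is totally acylindrical.
\end{theorem}

\begin{proof}
Suppose $P=S^1\times\R$ is proper and incompressible. Discard terms of the exhaustion so that $P$ meets $C_0$, and apply Lemma \ref{adapt} with $K=S^1\times[-a,a]$ for large $a$. No disk in $P$ contains $K$, so all circles of $P\cap(F_1\cup F_2)$ are cores of $P$. Since $P$ meets $C_0$ and leaves $C_2$, some component of $P\cap X_{1,2}$ is an annulus running from $F_1$ to $F_2$. Its core is not null-homotopic in $M$, yet by Lemma \ref{span} it is homotopic into a boundary plane. This is a contradiction.
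\end{proof}

\begin{theorem}\label{plane}
If $M$ is irreducible, then it is aplanar.
\end{theorem}

\begin{proof}
Let $P$ be a proper plane. We may assume that it meets $C_0$. Apply Lemma \ref{adapt} with $K$ a disk. The circles of all the $P\cap F_n$, $n\geq1$, then surround $K$. So they are nested in $P$, and are homotopic to one another in $P-K\subseteq V_0$.

\emph{Case 1. The circles are not null-homotopic in $V_0$.} If $P\cap F_n$ had more than one circle, the annulus between the two innermost ones would violate Lemma \ref{adapt}(2). So $P\cap C_1$ is a disk, and for $n\geq1$ Lemma \ref{span} makes $P\cap X_{n,n+1}$ parallel to an annulus $L_n\cup(E_n\cap X_{n,n+1})\cup L'_{n+1}$. For $n\geq2$ both $L_n$ and $L_n'$ join the circle $P\cap F_n$ to $\bd F_n$. They coincide, for otherwise their union would be an annular component of $F_n$. Hence all the $E_n$ are the same plane $E$. As $C_1$ is irreducible, $P\cap C_1$ is parallel to $(E\cap C_1)\cup L_1$. By Lemma \ref{stack}, $P$ is $\bd$-parallel.

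\emph{Case 2. The circles are null-homotopic in $V_0$.} Then they bound disks in the $F_n$. Choose an innermost such disk $D_n'\subseteq F_n$, let $D_n\subseteq P$ be the disk with the same boundary, and let $B_n$ be the ball bounded by $D_n\cup D_n'$. The set $P-D_n$ is connected, has non-compact closure and misses $\bd B_n$, so $B_n\cap P=D_n$.

A given compact subset of $M$ misses $D_n'$ for large $n$, and consequently a given compact subset of $P$ lies in $D_n$ for large $n$. The plane $P$ is two-sided. After passing to a subsequence we may therefore assume that all the $B_n$ lie on the same side of $P$ along $K$, that $D_n\subseteq\inte D_{n+1}$, and that $D_{n+1}'$ misses $B_n$. Then $\inte B_n$ meets $B_{n+1}$ and misses its boundary, so $B_n\subseteq B_{n+1}$. The disk $D_n'$ cuts $B_{n+1}$ into $B_n$ and a ball $D^2\times[0,1]$ with ends $D_n'$ and $D_{n+1}'$. Hence $B=\bigcup B_n$ is a copy of $\R^2\times[0,\infty)$ with boundary $P$.

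Each point of $M-P$ has a connected neighborhood which misses all but finitely many $\bd B_n$, and which therefore lies in $B$ or misses $B$. So $B$ is the closure of a component of $M-P$, and $P$ is trivial.
\end{proof}

\section{Strong Aplanarity}

Let $P$ be a proper surface in $M$ whose components, possibly infinite in number, are partial planes. Only finitely many of them meet $C_0$. In each of these choose a compact connected set which contains its intersection with $C_0$ and a point of its boundary. Let $K$ be the union of these sets, and use the exhaustion given by Lemma \ref{adapt}.

A circle in $\inte P$ bounds a disk in $\inte P$, and this disk contains no component of $K$. So $P\cap F_n$ consists of arcs for every $n\geq1$. Since the components of $P$ are simply connected, each arc separates the component containing it, and the compact pieces into which such arcs cut $P$ are disks.

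\begin{lemma}\label{arcs}
For $n\geq1$, every arc of $P\cap F_n$ cuts a disk off $F_n$.
\end{lemma}

\begin{proof}
Call an arc of $P\cap F_n$ essential if it does not. Each arc $\alpha$ divides its component of $P$ into two sides, and at least one side $P_\alpha$ misses $K$. If there are essential arcs, choose an essential $\alpha$ and such a side with $P_\alpha$ minimal under inclusion. The other arcs of $P_\alpha\cap F_n$ are then inessential.

Cut $P_\alpha$ along $F_n\cup F_{n+1}$, and let $Z$ be the piece adjacent to $\alpha$. It misses $C_0$, so it is a proper disk in $X=X_{0,n}$ or in $X=X_{n,n+1}$. By (N3), $\bd Z$ bounds a disk $Z'\subseteq\bd X$. By $(*)$ no circle of $\bd F_n$ lies in $Z'$, so $\bd F_n$ cuts $Z'$ into disks. Let $W\subseteq F_n$ be the one adjacent to $\alpha$.

The frontier of $W$ in $F_n$ consists of $\alpha$ and some inessential arcs $\beta$, each of which cuts a disk $W_\beta$ off $F_n$. No $W_\beta$ contains the essential arc $\alpha$, so $W_\beta$ lies on the side of $\beta$ away from $W$. But then $W\cup\bigcup W_\beta$ is a disk cut off $F_n$ by $\alpha$, a contradiction.
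\end{proof}

\begin{theorem}\label{strong}
If $M$ is irreducible, then it is strongly aplanar.
\end{theorem}

\begin{proof}
By Theorem \ref{plane} it remains to put $P$ in a collar. The disks given by Lemma \ref{arcs} are pairwise nested or disjoint, since no component of $F_n$ is a disk. A regular neighborhood in $F_n$ of their union with $\bd F_n$ is therefore a collar on $\bd F_n$. Fix such a collar for each $n\geq1$.

Let $X$ be $C_1$ or a component of $X_{n,n+1}$, $n\geq1$. Let $A$ be the union of $X\cap\bd M$ and the collars just chosen that lie in $\bd X$. Its components are disks or annuli as in Lemma \ref{stack}, and they are $\pi_1$-injective in $X$. Each component of $P\cap X$ is a disk with boundary in $\inte A$, so its boundary also bounds a disk in $A$. As $X$ is irreducible, the two disks cobound a ball in $X$.

These balls are cut off by disjoint disks and all miss $\bd X-A$, so they are pairwise nested or disjoint. An isotopy of $X$ fixed on $\bd X$ shrinks the maximal ones into thin disjoint parallelisms on the components of $A$. Undoing the isotopy, we get disjoint parallelisms on the components of $A$ whose union contains $P\cap X$. By Lemma \ref{stack} the parallelisms for the various $X$ fit together into disjoint collars on the boundary planes, and the union of these contains $P$.
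\end{proof}

\section{Attaching the Planes}

A \textbf{knot space} is the exterior of a non-trivial knot in $S^3$.

\begin{proposition}\label{slabs}
Let $Y$ be a compact connected 3-manifold, and let $D^-,D^+\subseteq\bd Y$ be disjoint disks such that no component of $\bd Y-\inte(D^-\cup D^+)$ has positive Euler characteristic. Let $p_1^\pm,\dots,p_\nu^\pm$ be distinct points of $\inte D^\pm$, and let each of $R_1,\dots,R_\nu$ be a knot space or empty. Then there are proper arcs $\alpha_j$ from $p_j^-$ to $p_j^+$ and embeddings of the $R_j$ in $\inte Y$, all disjoint, such that for every non-empty $J\subseteq\{1,\dots,\nu\}$ the 1-manifold $\bigcup_{j\in J}\alpha_j$ is excellent in $Y-\bigcup_{j\in J}\inte R_j$. If $Y$ and the $R_j$ are oriented, the embeddings may be taken to preserve orientation.
\end{proposition}

\begin{proof}
Choose a solid tube $N\cong D^2\times[0,1]$ in $Y$ which meets $\bd Y$ in its ends $D^-$ and $D^+$. The closure of $Y-N$ has no sphere or projective plane in its boundary. By Theorem \ref{exist} it contains an excellent pair of arcs, each homotopic rel endpoints into the annulus $\Fr N$. Let $L$ be the exterior of this pair, and let $T$ be the closure of $Y-L$. Then $T$ is $N$ with two 1-handles attached. Its loops are null-homotopic in $Y$, so it is an orientable handlebody of genus two.

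Identify $T$ with $\Sigma\times[0,\nu]$, where $\Sigma$ is a disk with two holes. Since $\bd T$ is connected, we may adjust the identification by an isotopy so that $p_j^\pm\in\bd\Sigma\times(j-1,j)$. Embed $R_j$, with the desired orientation, in a ball inside the slab $T_j=\Sigma\times[j-1,j]$. By Theorem \ref{exist} we can join $p_j^-$ to $p_j^+$ by an arc $\alpha_j$ whose exterior $T_j^*$ in $T_j-\inte R_j$ is excellent.

Given $J=\{j_1<\dots<j_k\}$, put
\[
T^*=\bigcup_{j\in J}T_j^*\ \cup\ \bigcup_{j\notin J}T_j .
\]
Split $T^*$ along $\Sigma\times\{j_1,\dots,j_{k-1}\}$. Each piece is one $T_j^*$, possibly with collars added along its two copies of $\Sigma$. So it is homeomorphic to $T_j^*$ and is excellent. If $k>1$, each piece of $\bd T^*$ is a torus or has at least two boundary circles. Since $\chi(\Sigma)=-1$, Lemma \ref{glue} shows that $T^*$ is excellent.

The exterior in the statement is the union of $L$ and $T^*$ along $\Fr T$, a connected surface of Euler characteristic $-4$. The circles $\bd D^\pm$ cut the boundary of this union into the components of $\bd Y-\inte(D^-\cup D^+)$, tori $\bd R_j$, and one connected surface bounded by both circles. None is a disk, so Lemma \ref{glue} applies again.
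\end{proof}

Taking $Y$ to be a ball and the $R_j$ empty gives, in passing, the poly-excellent tangles of \cite[Theorem 6.3]{M97}.

For $k\geq1$ let $Q_k$ be the exterior of the $(2,2k+1)$ torus knot, oriented as a subset of $S^3$. We recall some classical facts; see \cite[Chapter VI]{J} and \cite{R}. Each $Q_k$ is irreducible and $\bd$-irreducible. It is Seifert fibered over a disk with two exceptional fibers, so its incompressible tori are $\bd$-parallel. The $Q_k$ are distinguished by their Alexander polynomials. Finally, $Q_k$ has no orientation reversing homeomorphism. Indeed, a homeomorphism preserves up to sign both the longitude $\ell$ and the fiber $\ell+(4k+2)m$, which generates the center of $\pi_1Q_k$; here $m$ is a meridian. No automorphism of $H_1(\bd Q_k)$ of determinant $-1$ does this, since $4k+2$ does not divide $2$.

\begin{lemma}\label{tori}
Let $X$ be obtained from an excellent manifold $X^*$ by gluing some $Q_k$ to each torus of $\bd X^*$. Then $X$ is $\mathbf P^2$-irreducible, $\bd$-irreducible and anannular. The gluing tori are incompressible in $X$, and every two-sided incompressible torus in $X$ is isotopic to one of them.
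\end{lemma}

\begin{proof}
Let $\mathcal T$ be the union of the gluing tori. All the pieces are $\mathbf P^2$-irreducible and $\bd$-irreducible. By the usual innermost disk argument $X$ is too, and $\mathcal T$ is incompressible.

Let $A$ be a proper incompressible annulus or a two-sided incompressible torus, isotoped to meet $\mathcal T$ in as few circles as possible. By incompressibility and irreducibility none of them bounds a disk in $A$. If there are any circles, some component of $A\cap X^*$ is thus an incompressible annulus with a boundary circle in $\mathcal T$. It is parallel to an annulus in $\bd X^*$, which must lie in $\mathcal T$, and an isotopy across the parallelism reduces $A\cap\mathcal T$. So $A$ misses $\mathcal T$. If $A$ is an annulus, it lies in $X^*$ and is parallel into $\bd X$. If it is a torus, it is $\bd$-parallel in $X^*$ or in some $Q_k$, and so is parallel to a component of $\mathcal T$.
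\end{proof}

A boundary plane $E$ of $M$ \textbf{lies at} an end $e$ of $\inte M$ if a parallel copy of $E$ in $\inte M$ tends to $e$. Equivalently, $E$ tends to the end of $M$ corresponding to $e$.

\begin{theorem}\label{main}
Let $U$ be a connected open 3-manifold with ends $e_1,\dots,e_\mu$, let $\nu_1,\dots,\nu_\mu$ be positive integers, and put $I=\{(i,j):1\leq i\leq\mu,\ 1\leq j\leq\nu_i\}$. Call $S\subseteq I$ \textbf{full} if it contains a pair $(i,j)$ for each $i$. There are 3-manifolds $M^t$, $t\in\R$, each bounded by disjoint planes $E_r^t$, $r\in I$, such that the manifolds
\[
M_S^t=\inte M^t\cup\bigcup_{r\in S}E_r^t
\]
have the following properties for all full $S$ and $S'$.
\begin{enumerate}
\item $\inte M^t$ is homeomorphic to $U$ in such a way that $E^t_{(i,j)}$ lies at $e_i$.
\item $M_S^t$ is eventually end-irreducible, eventually $\mathbf P^2$-irreducible, anannular at infinity and totally acylindrical, and it is not almost compact.
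\item If $U$ is irreducible, then $M_S^t$ is strongly aplanar.
\item If $h:M_S^t\to M_{S'}^{t'}$ is a homeomorphism, then $t=t'$, $S=S'$, and $h$ takes each boundary plane to itself. If $U$ is orientable, $h$ preserves orientation.
\end{enumerate}
\end{theorem}

\begin{proof}
Orient $U$ if possible. Take an exhaustion $\{K_n\}$ of $U$ such that $U-\inte K_n$ has one component $U_n^i$ for each end $e_i$. After adding 1-handles to the $K_n$ and passing to a subsequence, we may assume that each $G_n^i=\bd U_n^i$ is connected and has negative Euler characteristic. Then $Y_n^i=U_n^i\cap K_{n+1}$ is connected, with boundary $G_n^i\cup G_{n+1}^i$. In each $G_n^i$ choose a disk with $\nu_i$ numbered interior points.

Choose non-empty sets $\Omega(t,r)$ of positive integers, different for different pairs $(t,r)\in\R\times I$. Fix $t$. For each $r$ choose a sequence $k(r,0),k(r,1),\dots$ in $\Omega(t,r)$ which takes every value in $\Omega(t,r)$ infinitely often. Apply Proposition \ref{slabs} to each $Y_n^i$, with the chosen disks and points and with $R_j=Q_{k(r,n)}$ for $r=(i,j)$. We say that this copy of $R_j$ \textbf{belongs to} $r$.

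The $j$th arcs in $Y_0^i,Y_1^i,\dots$ form a ray. Give these rays disjoint regular neighborhoods $N_r\cong D^2\times[0,\infty)$ in the $U_0^i$, missing the chosen knot spaces and meeting $G_n^i$ in $D^2\times\{n\}$. For any $S\subseteq I$ put
\[
U_S=U-\bigcup_{r\in S}\inte N_r ,
\]
and let $M^t=U_I$ and $E_r^t=\bd N_r$.

\emph{Proof of (1).} Enlarge the $N_r$ to disjoint closed sets $N_r^+$ by adding collars on the planes $E_r^t$. The pair $(N_r^+,N_r)$ is homeomorphic to $(\R^2\times[-1,\infty),\R^2\times[0,\infty))$. Stretching $[-1,0)$ onto $[-1,\infty)$ for each $r\notin S$ gives a homeomorphism $M_S^t\to U_S$, for any $S\subseteq I$. It is the identity off the interiors of these $N_r^+$, and we use it to identify $M_S^t$ with $U_S$. The case $S=\emptyset$ proves (1), since $\Fr N_{(i,j)}^+$ is a parallel copy of $E^t_{(i,j)}$ and tends to $e_i$.

\emph{Proof of (2) and (3).} Suppose $S$ contains some $(i,j)$, and let $X$ be the part of $U_S$ between $G_m^i$ and $G_n^i$, where $m<n$. Its boundary is connected and has negative Euler characteristic. Form $X^*$ by removing from $X$ the interiors of the knot spaces which belong to members of $S$. The surfaces $G_l^i\cap U_S$, $m<l<n$, have negative Euler characteristic, and they split $X^*$ into manifolds which are excellent by Proposition \ref{slabs}. They cut $\bd X^*$ into annuli and non-planar surfaces. So $X^*$ is excellent by Lemma \ref{glue}, and Lemma \ref{tori} applies to $X$.

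For full $S$ it follows that the exhaustion $C_n=K_n\cap U_S$ satisfies (N3). It satisfies (N1) and (N2) by construction. Now Lemma \ref{easy} and Theorem \ref{cyl} give (2). A manifold with irreducible interior is irreducible, so Theorem \ref{strong} gives (3).

\emph{Proof of (4).} In the orientable case, regard knot spaces as oriented and require copies to preserve orientation. Say that a knot space $Q$ is a \textbf{label} of a boundary plane $E$ of $M$ if, in the manifold $\inte M\cup E$, every sufficiently small open neighborhood $W$ of the end determined by $E$ has in its interior a copy of $Q$ whose boundary is incompressible in $W$. We claim that the labels of $E_r^t$ in $M_S^t$ are exactly the $Q_k$ with $k\in\Omega(t,r)$.

Let $r=(i,j)$. Here $\inte M\cup E$ is $U_{\{r\}}$, and the sets $W_m=U_{\{r\}}\cap\inte U_m^i$ form a basis of neighborhoods of the end. As shown above, Lemma \ref{tori} applies to the part $X$ of $U_{\{r\}}$ between any $G_m^i$ and $G_n^i$. So the knot spaces belonging to $r$ have incompressible boundary in $W_0$, and hence in any smaller open set containing them. Each $Q_k$ with $k\in\Omega(t,r)$ occurs among them in every $W_m$, and is therefore a label.

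Conversely, a knot space in $\inte W_m$ whose boundary is incompressible in $W_m$ lies in the interior of such an $X$, for large $n$. An ambient isotopy of $X$ takes its boundary to that of a knot space belonging to $r$. It takes the one knot space to the other, since each is the side of its torus which misses $\bd X$. This proves the claim.

A homeomorphism $h$ as in (4) carries the labels of a plane to those of its image, or to their mirror images if it reverses orientation. No $Q_k$ is the mirror image of any $Q_l$, so $h$ does not reverse orientation. Thus $h(E_r^t)=E_{r'}^{t'}$ implies $\Omega(t,r)=\Omega(t',r')$, whence $t=t'$ and $r=r'$. Since $h$ is a bijection on boundary planes, $S=S'$.
\end{proof}

\end{document}
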